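\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}

\begin{document}

\title{Weitzenb\"ock's theorem via the Smith normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bunnett recently proved that, over any field, the invariants of a finite-dimensional representation of the additive group form a finitely generated algebra.
We give a simpler proof, in which the extension of an equivariant vector bundle across the origin of the plane is replaced by the Smith normal form of one matrix in one variable.
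\end{abstract}

\maketitle

\section{Introduction}

Fix a field \(k\) and a rational representation \(\rho\colon\GG_{a,k}\to\GL(V)\) of finite dimension \(n\), and denote by \(k[V]\) the algebra of polynomials on \(V\).
Finite generation of \(k[V]^{\GG_a}\) goes back to Weitzenb\"ock in characteristic zero \cite{Weitzenbock}, and was recently established in all characteristics by Bunnett \cite{Bunnett}.
We give a simpler proof of Bunnett's result.

\begin{theorem}\label{thm:main}
For every field \(k\) and every finite-dimensional rational \(\GG_{a,k}\)-module \(V\), the \(k\)-algebra \(k[V]^{\GG_a}\) is finitely generated.
\end{theorem}

Both proofs follow the plan of Seshadri's argument in characteristic zero \cite{Seshadri}, which we recall over an algebraically closed field.
Put \(G=\SL_2\) and identify \(\GG_a\) with the subgroup \(U\) of matrices \(u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\).
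Let \(U\) act on \(G\times V\) by right translation on \(G\) and by \(\rho\) on \(V\).
The transfer principle \cite[Section 9]{Grosshans} identifies \(k[V]^U\) with the \(G\)-invariants of \(k[G\times V]^U\).
As \(G\) is reductive, everything comes down to finite generation of \(k[G\times V]^U\).
In characteristic zero \(\rho\) is the restriction of a homomorphism \(\Phi\colon G\to\GL(V)\), and the substitution \(w=\Phi(g)v\) shows that this algebra is a polynomial ring.

Such a homomorphism need not exist in positive characteristic, where for a long time only special cases of the theorem were known.
One is Fauntleroy's, in which the fixed vectors form a hyperplane \cite{Fauntleroy}.
Bunnett gets around the obstacle by regarding \(G\times^UV\) as a vector bundle on \(\AA^2\setminus\{0\}\).
He extends it to a reflexive sheaf on \(\AA^2\), uses that reflexive sheaves on a regular surface are locally free, extends the \(G\)-linearisation, and applies Hartogs' theorem to the total space.

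The corresponding statement fails for nonlinear actions of \(\GG_a\) \cite{Roberts,DaigleFreudenburg} and, as Tevelev has just shown over \(\mathbb C\), for linear actions of \(\GG_a^2\) \cite{Tevelev}.
Maguire \cite{Maguire} announced a counterexample to Theorem~\ref{thm:main} itself; see \cite[Section 1]{Bunnett} for a discussion of that claim.

Our starting point is that Seshadri's substitution does not need \(\Phi\) to be a homomorphism.
Any morphism of varieties \(\Phi\colon G\to\GL(V)\) will do, provided that
\begin{equation}\label{eq:equivariant}
\Phi\bigl(g\,u(t)\bigr)=\Phi(g)\,\rho(t).
\end{equation}
For \(g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\) there are two obvious solutions with poles, \(\rho(b/a)\) and \(\rho(d/c)\).
Their ratio is \(\rho(1/(ac))\), which depends only on the product \(z=ac\).
We may therefore diagonalise it over the principal ideal domain \(k[z]\), and the diagonal factor then splits into a function of \(a\) times a function of \(c\).
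This gives a formula for \(\Phi\), valid in every characteristic, and none of the sheaf theory above is needed.

In geometric terms, \(\Phi\) is an explicit trivialisation of Bunnett's bundle; the insight that such a trivialisation need not respect the \(G\)-action is his.
The link between the Smith normal form, or more generally the Cartan decomposition, and \(\GG_m\)-equivariant bundles on a punctured surface appears in work of Alper, Halpern-Leistner and Heinloth \cite{AHH}, who use the bundles to obtain the decomposition.
Our simplification is also in the spirit of Hazewinkel and Martin's matrix proof of Grothendieck's splitting theorem \cite{HazewinkelMartin}.

\section{Proof of the main theorem}

We quote two standard results.
The second is also the final step in \cite{Bunnett}.
\begin{itemize}
\item \emph{Smith normal form} \cite[Section 3.7]{Jacobson}.
For every \(n\times n\) matrix \(M\) over \(k[z]\) there are \(P,Q\in\GL_n(k[z])\) such that \(PMQ^{-1}\) is diagonal.
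\item \emph{Finiteness for \(\SL_2\)} \cite{Nagata,Haboush}.
If \(k\) is algebraically closed and \(\SL_2\) acts rationally by algebra automorphisms on a finitely generated commutative \(k\)-algebra \(B\), then \(B^{\SL_2}\) is finitely generated.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariants form the kernel of the linear map \(f(v)\mapsto f(\rho(t)v)-f(v)\) from \(k[V]\) to \(k[V][t]\), so their formation commutes with field extension.
Since a \(k\)-algebra \(A\) is finitely generated whenever \(\bar k\otimes_kA\) is finitely generated over \(\bar k\), we take \(k=\bar k\).
Choose a basis of \(V\), so that \(\rho(t)\in\GL_n(k[t])\) and \(\rho(s+t)=\rho(s)\rho(t)\).

We first construct \(\Phi\).
For large \(N\) the matrix \(z^N\rho(1/z)\) has entries in \(k[z]\).
Taking its Smith normal form and dividing by \(z^N\), we obtain
\begin{equation}\label{eq:smith}
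P(z)\,\rho(1/z)=D(z)\,Q(z)
\end{equation}
with \(P,Q\in\GL_n(k[z])\) and \(D\) diagonal.
As \(\rho(1/z)\) is invertible over \(k[z,z^{-1}]\), so is \(D\).
Its diagonal entries are therefore nonzero scalar multiples of powers of \(z\).
After rescaling the rows of \(P\), we have \(D(z)=\diag(z^{m_1},\dots,z^{m_n})\) with \(m_i\in\mathbb Z\).

Let \(g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G=\SL_2\) with \(ac\neq0\).
Then \(1/(ac)=d/c-b/a\), so
\[
\rho\bigl(1/(ac)\bigr)=\rho(d/c)\,\rho(b/a)^{-1},
\qquad
D(ac)=D(c)\,D(a).
\]
Hence \eqref{eq:smith} at \(z=ac\) reads
\begin{equation}\label{eq:phi}
D(c)^{-1}P(ac)\,\rho(d/c)\;=\;D(a)\,Q(ac)\,\rho(b/a).
\end{equation}
The left side is regular and invertible wherever \(c\ne0\), and the right side wherever \(a\neq0\).
These two open sets cover \(G\), so \eqref{eq:phi} defines a morphism \(\Phi\colon G\to\GL_n\).
Replacing \(g\) by \(g\,u(t)\) fixes \(a\) and \(c\) and adds \(t\) to both \(b/a\) and \(d/c\).
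Thus \(\Phi\) satisfies \eqref{eq:equivariant}.

Now let \(R=k[G\times V]\), with the commuting rational actions of \(G\) and \(U\) induced by
\[
h\cdot(g,v)=(hg,v),
\qquad
u(t)\cdot(g,v)=\bigl(g\,u(-t),\rho(t)v\bigr).
\]
Write \(w_1,\dots,w_n\in R\) for the entries of the vector \(\Phi(g)v\).
They are \(U\)-invariant by \eqref{eq:equivariant}.
Because \(\Phi\in\GL_n(k[G])\), the ring \(R\) is the polynomial ring over \(k[G]\) in \(w_1,\dots,w_n\).
Comparing coefficients gives
\[
R^U=k[G]^U[w_1,\dots,w_n]=k[a,c,w_1,\dots,w_n].
\]
The last equality is the familiar \(k[G]^U=k[a,c]\).
Indeed, an invariant takes the same value at \(g\), at \(g\,u(-b/a)=\left(\begin{smallmatrix}a&0\\c&1/a\end{smallmatrix}\right)\) and at \(g\,u(-d/c)=\left(\begin{smallmatrix}a&-1/c\\c&0\end{smallmatrix}\right)\), so it lies in \(k[a^{\pm1},c]\cap k[a,c^{\pm1}]=k[a,c]\).

Finally, a function in \(R\) is \(G\)-invariant exactly when it does not depend on \(g\), so \(R^G=k[V]\).
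As the two actions commute, \(G\) acts rationally on \(R^U\), and
\[
k[V]^U=(R^G)^U=(R^U)^G=k[a,c,w_1,\dots,w_n]^G.
\]
This algebra is finitely generated by the finiteness theorem for \(\SL_2\).
\end{proof}

\section*{Acknowledgements and use of AI}

The theorem is Bunnett's, and the passage to \(\SL_2\) is Seshadri's.
The contribution of this note is the formula \eqref{eq:phi} and its use in place of the geometric part of Bunnett's proof.
The argument was found, and the text written, by Claude, an AI model.

\end{document}
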